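\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\rH{\mathbb{H}}
\newcommand\cB{\mathcal{B}}
\newcommand\cC{\mathcal{C}}
\newcommand\cE{\mathcal{E}}
\newcommand\cH{\mathcal{H}}
\newcommand\cK{\mathcal{K}}
\newcommand\cW{\mathcal{W}}
\newcommand\fS{\mathfrak{S}}
\newcommand\HD{\mathcal{HD}}
\newcommand\ib{\mathsf{b}}
\newcommand\ic{\mathsf{c}}
\newcommand\RE{\operatorname{Re}}
\newcommand\IM{\operatorname{Im}}
\newcommand\Ad{\operatorname{Ad}}
\newcommand\Hi{L^2(0,\infty)}
\newcommand\inpr[2]{\langle #1,#2\rangle}
\newcommand\Lt[1]{\mathcal{L}[#1]}
\newcommand\Pin[1]{\mathcal{P}[#1]}

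\begin{document}

\title{Schatten class perturbations of the shift semigroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M. Izumi characterized the $C_0$-semigroups that are right inverse to the backward shift of the half line and differ from the forward shift by Hilbert-Schmidt operators.
We solve the same problem for every Schatten class $\fS_p$, $0<p<\infty$, and for the compact and the bounded operators, by an explicit parametrization of the half-density functions.
We also prove Izumi's conjecture that the small time asymptotics of the Hilbert-Schmidt norm yields a cocycle conjugacy invariant of the associated $E_0$-semigroups.
\end{abstract}
\maketitle

\section{Introduction}
The first uncountable family of mutually non cocycle conjugate $E_0$-semigroups of type III was obtained by Tsirelson from off white noises \cite{T1},\cite{T2}; see \cite{Arv} for the general theory.
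Izumi \cite{I1} traced this construction to a question about the shift semigroup $\{S_t\}_{t\geq0}$ of $\Hi$, where $S_tf(x)=1_{(t,\infty)}(x)f(x-t)$.
The question is the case $p=2$ of the problem of finding all $C_0$-semigroups $\{T_t\}_{t\geq 0}$ on $\Hi$ such that, for every $t\geq 0$,
\begin{itemize}
\item[(C1)] $T_t^*S_t=I$,
\item[(C2)$_p$] $K_t=T_t-S_t$ belongs to the Schatten class $\fS_p$.
\end{itemize}
A semigroup satisfying (C1) is encoded by a holomorphic function $M$ on the right half plane, its half-density function.
The main theorem of \cite{I1} (Theorem 4.2 there) says that $M$ gives a solution for $p=2$ if and only if the function
$$\frac1x\Big(\frac{\Pin{|M(i\cdot)|^2}(x+iy)}{|M(x+iy)|^2}-1\Big)$$
has uniformly bounded integrals in $y$ for all large $x$, where $\mathcal{P}$ is the Poisson integral.
Its proof rests on the Plancherel theorem and is specific to $p=2$.

We solve the problem for all $0<p<\infty$, with no a priori assumption on $M$.
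The half-density functions of the solutions are exactly the products
$$M(z)=e^{g(z+1)}\big(1+h(z)\big),$$
where $g$ is in the analytic Besov space $B^{1/p}_{p,p}$, $h/(1+z)\in H^2$, and the $L^2$ norms of $h$ over the consecutive unit intervals of the imaginary axis form an $\ell^p$ sequence (Theorem \ref{main}).
For $p=2$ this means that $g$ has finite Dirichlet integral and $h\in H^2$.
The same theorem describes the semigroups with $K_t$ compact, and all semigroups satisfying (C1).
In Section 4 we turn it into a test on the zeros, the singular measure and the boundary modulus of $M$ (Theorem \ref{boundary} and Corollary \ref{discrete}).
For $p=2$ it is necessary and sufficient that $\log\Pin{|M(i\cdot)|^2}-\log|M|^2$ be integrable on a single, arbitrary, vertical line (Corollary \ref{line}).
Thus the uniformity in $x$, the supremum conditions and the growth hypotheses in \cite[Theorem 4.2, Corollary 4.4, Theorem 4.5]{I1} can all be dropped.

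Section 5 concerns the $E_0$-semigroups attached to the real solutions for $p=2$.
Izumi and Srinivasan \cite{IS} determined the type for a subclass of them, and separated uncountably many by means of local algebras; a general type criterion in terms of sum systems is in \cite{IS},\cite{I2}.
It was conjectured in \cite[Remark 5.8]{I1} that some cocycle conjugacy invariant can be computed from the behavior of $\theta(t)=\|K_t\|_{\fS_2}^2$ near $0$.
We show that the $E_0$-semigroup is of type I exactly when $\theta(t)=O(t)$, and that otherwise cocycle conjugacy forces $\theta_1(t)/\theta_2(t)\to1$ (Theorem \ref{invariant} and Corollary \ref{type}).
We do not claim that this invariant is complete.
The factorization also shows that each of these $E_0$-semigroups is cocycle conjugate to one coming from an off white noise.

When the norms of $K_t$ are required to be bounded in $t$, one is led to the relative position of the whole past and the whole future of a stationary process \cite[Section 6]{I1}.
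That problem was settled by Helson, Szeg\H{o}, Sarason, Ibragimov, Solev, Peller and Khrushchev (see \cite{PK},\cite{Pe},\cite{T2}), and Proposition \ref{global} is essentially a restatement of their results.
The factor $1+h$ accounts for the passage to finite time.
Gubreev and Latushkin \cite{GL} obtained Muckenhoupt type generation criteria for finite rank perturbations of generators with empty spectrum, and the bounded case of our theorem is in the same spirit.
Amosov, Baranov and Kapustin \cite{ABK} studied $\fS_p$ perturbations of the shift by isometric semigroups; the only such semigroup satisfying (C1) is the shift itself.

\section{Preliminaries}
We write $z=x+iy$, $\rH_a=\{\RE z>a\}$, $\rH=\rH_0$, $e_z(t)=e^{-zt}$, $(f,g)=\int_0^\infty fg\,dt$ and $\Lt f(z)=(f,e_z)$.
The transpose of an operator $X$ for this pairing is $X^\top$.
The Hardy space $H^2=H^2(\rH)$ is normed so that $\mathcal L$ is unitary.
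We put $\cH=(1+z)H^2$.
This is the space of functions in the Smirnov class with boundary values in $L^2(d\lambda/(1+\lambda^2))$, and its elements are the Poisson integrals of their boundary values.
Our reference for function theory is \cite{G}.

The index $p$ ranges over $(0,\infty)\cup\{\ic,\ib\}$.
Here $\fS_\ic$ and $\fS_\ib$ are the compact and the bounded operators, $\ell^\ic=c_0$ and $\ell^\ib=\ell^\infty$.
We regard $\ic<\ib$ as larger than every number, and for these two indices we put $1/p=0$ and $2p=p$.
The (quasi-)norm of $\fS_p$ is $\|\cdot\|_p$; for $p\leq1$ its $p$-th power is subadditive.
Let $I_j=[j-\frac12,j+\frac12)$, $j\in\Z$.
Convolution with $(1+|j|)^{-n-1}$ preserves $\ell^p$ if $n>1/p$.
We also use the elementary bound
\begin{equation}\label{bessel}
\sum_j|G(z+ij)|^2\leq C_\varepsilon\|G\|^2,\quad G\in H^2,\ \RE z\geq\varepsilon>0 .
\end{equation}

For a holomorphic function $F$ we set
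$$\gamma_F(z,w)=\frac{F(z)-F(w)}{z-w},\qquad r_F(z,w)=\frac{\gamma_F(z,w)}{F(z)}.$$
For $F\in\cH$, the Cauchy and Poisson formulas give
\begin{gather}
\gamma_F(z,w)=-\frac1{2\pi}\int_\R\frac{F(i\lambda)\,d\lambda}{(z-i\lambda)(w-i\lambda)},\label{cauchy}\\
2x\|r_F(z,\cdot)\|^2=\frac{\Pin{|F(i\cdot)|^2}(z)}{|F(z)|^2}-1 .\label{norm}
\end{gather}

The following is proved in \cite[Section 3]{I1}.
Let $A$ be the generator of the shift and $\HD=\cH\setminus H^2$.
To each $M\in\HD$ corresponds a closed densely defined operator $A_M\subset-A^*$, and the semigroups satisfying (C1) are precisely the $C_0$-semigroups generated by operators of this form.
A point $z\in\rH$ is in the resolvent set of $A_M$ if and only if $M(z)\neq0$, and then
\begin{equation}\label{resolvent}
(z-A_M)^{-1}f=(z-A)^{-1}f+(f,\xi_z)e_z,\qquad \Lt{\xi_z}=r_M(z,\cdot).
\end{equation}
We denote by $\HD_p$ the set of $M\in\HD$ such that $A_M$ generates a $C_0$-semigroup satisfying (C2)$_p$.

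Let $\cK_p(a,a')$ be the space of functions on $\rH_a\times\rH_{a'}$ of the form $(Xe_{w-a'},e_{z-a})$ with $X\in\fS_p(\Hi)$, with the norm of $X$.
A bounded operator between Hardy spaces of half planes may be applied in either variable, since this multiplies $X$ by a bounded operator.
In particular, these spaces increase with $a$ and $a'$ under restriction.

\begin{lemma}\label{reduction}
A function $M\in\cH$ belongs to $\HD_p$ if and only if there is $a>0$ such that $M$ has no zeros in $\rH_a$ and $r_M\in\cK_p(a,0)$.
\end{lemma}

\begin{proof}
We follow \cite[Section 4]{I1}.
Let $M\in\HD_p$.
Since $S_t^*K_t=0$ and $S_s^*K_{s+t}=K_t$, there is a map $K:\Hi\to L^2_{\rm loc}[0,\infty)$ with
\begin{equation}\label{K}
K_tf(x)=1_{(0,t)}(x)\,Kf(t-x).
\end{equation}
On $(0,t)$ we have $K_tT_sf=K_{s+t}f$, whence
\begin{equation}\label{pieces}
\|1_{(s,s+t)}K\|_p=\|K_tT_s\|_p\leq\|K_t\|_p\|T_s\| .
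\end{equation}
Therefore $X=e_aK=\sum_{n\geq0} e_a1_{(n,n+1)}K$ is in $\fS_p$ for large $a$.
The Laplace transform of $t\mapsto K_tf$ is $\Lt{Kf}(z)e_z$, and \eqref{resolvent} gives $(Xe_w,e_{z-a})=r_M(z,w)$.

Conversely, let $X\in\fS_p$ represent $r_M$.
Take $w$ with $0<\RE w<a$ and $M(w)\neq0$.
Then $1/((z-w)M(z))\in H^2(\rH_a)$, while $1/(z-w)\notin H^1(\rH_a)$, so $M\notin H^2$.
Define $K_t\in\fS_p$ by \eqref{K} with $K=e_{-a}X$.
The family $S_t+K_t$ is strongly continuous and exponentially bounded, and by \eqref{resolvent} its Laplace transform is the resolvent of $A_M$.
Such a family is a $C_0$-semigroup with generator $A_M$ \cite[Theorem 3.1.7]{ABHN}.
\end{proof}

The next lemma is a variant of the easy half of Parfenov's embedding theorem for Paley-Wiener spaces (see \cite[Section 7]{ABK}).

\begin{lemma}\label{embedding}
Let $\kappa$ be a positive measure on a strip $0\leq x\leq a$, and let $\kappa_j=\kappa\{y\in I_j\}$.
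If $(\kappa_j^{1/2})\in\ell^p$, the restriction map $H^2(\rH_{-1})\to L^2(\kappa)$ is in $\fS_p$.
\end{lemma}

\begin{proof}
We may assume that $\kappa$ is carried by a strip $|x-x_0|\leq1/4$ with $x_0\geq0$.
On its part $\Delta_j$ where $y\in I_j$, expand $G$ in the Taylor series at $z_j=x_0+ij$.
The restriction map becomes $\sum_{k\geq0}U_kV_k$, where
$$V_kG=\big(G^{(k)}(z_j)/k!\big)_j\in\ell^2,\qquad U_k(c_j)=\sum_jc_j1_{\Delta_j}(z-z_j)^k .$$
Cauchy's formula and \eqref{bessel} give $\|V_k\|\leq C(0.9)^{-k}$.
The operator $U_k$ sends the standard basis to orthogonal vectors of norms at most $(0.6)^k\kappa_j^{1/2}$.
Hence the series converges in $\fS_p$.
\end{proof}

For $h\in\cH$ put $\epsilon_j(h)=\|h(i\cdot)\|_{L^2(I_j)}$, and let
$$\cW_p=\{h\in\cH;\ (\epsilon_j(h))_j\in\ell^p\}.$$

\begin{lemma}\label{W}
Let $h\in\cW_p$.
\begin{itemize}
\item[$(1)$] Multiplication by $h$ is an $\fS_p$ operator from $H^2(\rH_{-1})$ to $H^2$, and $\gamma_h\in\cK_p(1,0)$.
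\item[$(2)$] $(h(x+ij))_j\in\ell^p$ for $x\geq1$, and $h$ is bounded on $\rH_1$. If $p\neq\ib$, then $\sup_{\rH_a}|h|\to0$ as $a\to\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Apply Lemma \ref{embedding} to $|h(i\lambda)|^2d\lambda$, and note that the integrand of \eqref{cauchy} is $h(i\lambda)\Lt{e_{z-1}}(1-i\lambda)\Lt{e_w}(-i\lambda)$.

(2) With $q=\min\{p,1\}$ and $x\geq1$, we have
$$|h(z)|^q\leq\Pin{|h(i\cdot)|^q}(z)\leq C\sum_j\frac{x\,\epsilon_j(h)^q}{x^2+(y-j)^2},$$
and all the assertions follow.
\end{proof}

For finite $p$, let $\cB_p$ be the space of holomorphic functions $g$ on $\rH$ such that $xg'(z)$ is bounded and
$$\int_\rH|x^ng^{(n)}(z)|^p\,\frac{dx\,dy}{x^2}<\infty$$
for one, equivalently every, integer $n>1/p$.
Let $\cB_\ic$ be VMOA, transferred conformally from the disc.
Let $\cB_\ib$ be the set of $g\in{\rm BMOA}$ such that the weight $|e^{g(i\lambda)}|^2$ satisfies the Muckenhoupt condition $(A_2)$ on $\R$.
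These classes increase with $p$, and $e^{\pm g}$ are outer functions in $\cH$ for $g\in\cB_\ib$.
We use the following classical theorems; see \cite[Chapters 1 and 6]{Pe}, \cite{Se} and \cite[Chapter VI]{G}.
\begin{itemize}
\item[(H1)] (Hartman, Peller, Semmes.) For $p\neq\ib$, we have $\gamma_g\in\cK_p(0,0)$ if and only if $g\in\cB_p$.
\item[(H2)] For $1<p<\infty$, let $\cB_p(\R)$ be defined by
$$\iint|u(s)-u(t)|^p|s-t|^{-2}ds\,dt<\infty,$$
and let $\cB_\ic(\R)$ be VMO, transferred from the circle.
For these $p$, a holomorphic $g$ is in $\cB_p$ if and only if $\RE g$ is the Poisson integral of a function in $\cB_p(\R)$.
For bounded $u\in\cB_p(\R)$, the Hankel operator $P_+u(I-P_+)$ is in $\fS_p$, where $P_+$ is the orthogonal projection of $L^2(\R)$ onto $H^2$.
\item[(H3)] (Hunt, Muckenhoupt, Wheeden.) The boundary value of the Cauchy integral $\cC f(z)=\frac1{2\pi}\int f(\lambda)(z-i\lambda)^{-1}d\lambda$ is a bounded operator on a weighted $L^2$ space if and only if the weight satisfies $(A_2)$.
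\end{itemize}

We note two consequences of (H1).
If $g\in\cB_1$, then $g'(z)=\gamma_g(z,z)$ is in $H^1$, and Hardy's inequality gives
\begin{equation}\label{wiener}
g={\rm const}+\Lt\phi,\quad\phi\in L^1(0,\infty).
\end{equation}
If $p\leq1$ and $G\in\cB_p$, then $\gamma_{G^n}=\sum_{k<n}G(z)^kG(w)^{n-1-k}\gamma_G$ implies
\begin{equation}\label{power}
\|\gamma_{G^n}\|_p^p\leq n\sup|G|^{p(n-1)}\|\gamma_G\|_p^p .
\end{equation}
Hence $e^G\in\cB_p$, and $\log(1+G)\in\cB_p$ provided $\sup|G|<1$.

\section{Factorization}
We begin with the case where both variables range over the same half plane.

\begin{prop}\label{global}
Let $g$ be holomorphic on $\rH$ and $F=e^g$.
If $g\in\cB_p$, then $r_F\in\cK_p(0,0)$.
The converse holds for $p\geq1$, including $p=\ic,\ib$.
\end{prop}

\begin{proof}
Let $g\in\cB_p$.
For $p\leq1$, the function $1/F$ is bounded and $F\in\cB_p$, so (H1) applies.
Let $p>1$.
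By (H3), $Qf=F^{-1}\cC(\overline Ff)$ is a bounded operator from $L^2(\R)$ to $H^2$.
It annihilates $\overline G$ for $G\in H^2$, because the $H^1$ function $FG/(\overline z+\cdot)$ has integral zero.
With $u=F/\overline F=e^{2i\IM g}$, formula \eqref{cauchy} reads
$$r_F(\cdot,w)=-QP_+u(I-P_+)\big(\Lt{e_w}(-i\cdot)\big).$$
This settles the case $p=\ib$.
The other cases follow from (H2), since $\cB_p(\R)$ is stable under Lipschitz maps.

Conversely, let $X\in\fS_p$ represent $r_F$.
Since $r_F(z,z)=g'(z)$, we have $x|g'(z)|\leq\|X\|/2$.
Since $r_F(z,w)=-r_{1/F}(w,z)$ is in $H^2$ in each variable, $F^{\pm1}\in\cH$, and so $F$ is outer.
Put $\rho=\log|F(i\cdot)|^2$.

The map $f\mapsto F^{-1}\cC(Ff)$ is the identity on $H^2$, and it is bounded on $\overline{H^2}$ by \eqref{cauchy}.
By (H3), $e^{\mp\rho}$ satisfy $(A_2)$.
Thus $\rho\in{\rm BMO}$ and $g\in\cB_\ib$.

Let $p=\ic$.
The unit vectors $\sqrt{2x}\,e_z$ tend weakly to $0$ as $z$ leaves the compact subsets of $\rH$.
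So \eqref{norm} tends to $0$ for both $F$ and $1/F$.
Adding these and using $e^t+e^{-t}-2\geq t^2$, we get $\Pin{(\rho-\Pin\rho(z))^2}(z)\to0$, which means that $\rho\in{\rm VMO}$.

Let $1<p<\infty$, and write $r_F(z,w)=\sum s_ku_k(z)v_k(w)$ with $(s_k)\in\ell^p$ non-negative and $\{u_k\}$, $\{v_k\}$ orthonormal in $H^2$.
The terms with $s_k\leq t$ contribute at most $t/2$ to $x|g'(z)|$.
Therefore $x|g'(z)|>t$ implies $x\Phi_t(y)>t/2$, where
$$\Phi_t(y)=\sum_{s_k>t}s_k\sup_{x>0}|u_k(x+iy)v_k(x+iy)|.$$
By the maximal theorem, the measure of $\{x|g'|>t\}$ with respect to $x^{-2}dx\,dy$ is at most $\frac2t\int\Phi_t\,dy\leq\frac Ct\sum_{s_k>t}s_k$.
Integrating against $t^{p-1}dt$ gives $g\in\cB_p$.

Finally, let $p=1$.
The Taylor expansion of $r_F$ in $w-z$ gives
$$\sum_ks_ku_k'(z)v_k'(z)=\partial_z\partial_wr_F(z,w)|_{w=z}=\tfrac16g'''(z)-\tfrac13g'(z)^3 .$$
The left-hand side is in $L^1(x\,dx\,dy)$ because $\int x|u'|^2dx\,dy=C\|u\|^2$.
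So is $(g')^3$, by the case $p=3$.
Hence so is $g'''$, that is, $g\in\cB_1$.
\end{proof}

By (H1) and this proposition, each $\cB_p$ is stable under $g\mapsto g(s+\cdot)$ for $s>0$.

\begin{theorem}\label{main}
Let $p\in(0,\infty)\cup\{\ic,\ib\}$ and let $M$ be holomorphic on $\rH$.
Then $M\in\HD_p$ if and only if
\begin{equation}\label{factor}
M(z)=e^{g(z+1)}\big(1+h(z)\big),\qquad g\in\cB_p,\quad h\in\cW_p,
\end{equation}
where $\inf_{\rH_a}|1+h|>0$ for some $a$.
The last condition is automatic unless $p=\ib$.
\end{theorem}

\begin{proof}
The last sentence follows from Lemma \ref{W}(2).

\emph{Sufficiency.}
Put $F=e^{g(1+\cdot)}$ and $N=1+h$, and take $a\geq1$.
By Lemma \ref{W}(1), $N$ multiplies $H^2(\rH_{-1})$ boundedly into $H^2$.
Applying this to $F/(2+z)$ we get $M\in\cH$.
Moreover
$$r_M(z,w)=\frac1{N(z)}\big(\gamma_h(z,w)+r_F(z,w)N(w)\big).$$
Here $\gamma_h\in\cK_p(1,0)$, $r_F\in\cK_p(-1,-1)$, and $1/N$ is bounded on $\rH_a$.
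So $r_M\in\cK_p(a,0)$, and Lemma \ref{reduction} applies.

\emph{Necessity for $p\geq1$.}
Let $X$ represent $r_M\in\cK_p(a,0)\subset\cK_p(a,a)$.
Proposition \ref{global} gives $\log M(a+\cdot)\in\cB_p$.
Put $s=a+2$ and
\begin{equation}\label{choice}
g(z)=\log M(z+s-1),\qquad h(z)=\frac{M(z)}{M(z+s)}-1=-s\,r_M(z+s,z).
\end{equation}
Then $g\in\cB_p$, and $h$ is in the Smirnov class.
As $M'/M$ is bounded on $\rH_{a+1}$, the function $1+h$ is bounded away from zero there.
Cauchy's formula in the first variable of $r_M$ yields
$$\epsilon_j(h)\leq\frac s\pi\int_{|\zeta|=1}\epsilon_j\big(\Lt{X^\top e_{2+\zeta+ij}}\big)\,|d\zeta| .$$
For fixed $\zeta$, the integrand is the inner product of $\Lt{X^\top e_{2+\zeta+ij}}$ with a unit vector of $L^2(\R)$ supported in $I_j$.
By \eqref{bessel}, these numbers form the diagonal of a matrix of $\fS_p$ norm at most $C\|X\|_p$.
So they form a sequence in $\ell^p$ with the same bound.
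Minkowski's inequality (dominated convergence for $p=\ic$) shows $h\in\cW_p$.

\emph{Necessity for $p<1$.}
The diagonal of a matrix is no longer controlled by its norm.
We separate the part of the kernel near the origin, as in Rochberg \cite{R}, and treat the rest by Luecking's method of sparse sublattices \cite{L}.

By the case $p=1$, we have $\log M(a+\cdot)\in\cB_1$.
By \eqref{wiener}, after multiplying $M$ by a constant, $M=1+\Lt\varphi$ on $\rH_a$ with $e_a\varphi\in L^1$.
Thus $\gamma_M=M(z)r_M\in\cK_p(a,0)$.
Since
$$\gamma_M(z,w)=-\int_0^\infty\!\!\int_0^\infty\varphi(s+t)e^{-zs-wt}ds\,dt,\quad z,w\in\rH_a,$$
the operator representing $\gamma_M$ acts on $e_a\Hi$ by the kernel $-e^{-as}\varphi(s+t)$.
In particular, $\varphi(s+t)$ is the kernel of an $\fS_p$ operator on $L^2(0,1)$.

Choose $0<\delta<1/2$ with $\int_0^{2\delta}e^t|\varphi(t)|dt\leq1/2$, and a smooth $0\leq\chi\leq1$ supported in $(-2\delta,2\delta)$ and equal to $1$ on $[0,\delta]$.
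On $[-\pi,\pi]$ we have $e^t\chi(t)=\sum c_ke^{ikt}$ with $(c_k)\in\ell^p$.
It follows that the kernel $e^{s+t}(\chi\varphi)(s+t)$, which is supported in $[0,1]^2$, also defines an $\fS_p$ operator.
This says that $G=\Lt{\chi\varphi}$ satisfies $\gamma_G\in\cK_p(-1,-1)$.
Since $|G|\leq1/2$ on $\rH_{-1}$, \eqref{power} gives $1+G=e^{g(1+\cdot)}$ with $g\in\cB_p$.
It remains to show that $h_0=M-1-G\in\cH$ is in $\cW_p$, for then $h=h_0/(1+G)$ gives \eqref{factor}.

We have $h_0=\Lt{(1-\chi)\varphi}$ on $\rH_a$, and $\gamma_{h_0}\in\cK_p(a,0)$ is represented by some $Y\in\fS_p$.
As $(1-\chi)\varphi$ vanishes on $(0,\delta)$, we get $Ye_w(s)=-e^{(w-a)s}h_0(w)$ for $0<s<\delta$ and $w\in\rH_a$.
Therefore
$$\Lt{Y^\top(e_{-a}f)}(w)=-h_0(w)\Lt f(-w),\quad f\in L^2(0,\delta),$$
on $\rH_a$, and hence on $\rH$.
So $f\mapsto h_0(i\lambda)\Lt f(-i\lambda)$ is an $\fS_p$ operator from $L^2(0,\delta)$ to $L^2(\R)$.
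Fix a non-zero $0\leq\phi\in C_c^\infty(0,\delta)$.
The function $\Phi(\lambda)=\Lt\phi(-i\lambda)$ decreases rapidly, and $|\Phi|\geq c>0$ on $I_0$.
Our operator maps the Bessel sequence $\phi(t)e^{-ijt}$ to $h_0(i\lambda)\Phi(\lambda-j)$.
Pairing these functions with suitable unit vectors supported in the intervals $I_k$, we obtain a matrix $B=(b_{kj})\in\fS_p$ with
$$|b_{kk}|\geq c\,\epsilon_k(h_0),\qquad|b_{kj}|\leq\epsilon_k(h_0)\sup_{I_{k-j}}|\Phi| .$$
Take a positive integer $m$ with $\sum_{l\neq0}\sup_{I_{lm}}|\Phi|^p\leq c^p/2$.
If $J$ is a finite subset of one residue class modulo $m$, then
$$c^p\sum_{k\in J}\epsilon_k(h_0)^p\leq\|B\|_p^p+\sum_{j,k\in J,\,j\neq k}|b_{kj}|^p\leq\|B\|_p^p+\frac{c^p}2\sum_{k\in J}\epsilon_k(h_0)^p .$$
Hence $\sum_k\epsilon_k(h_0)^p\leq2mc^{-p}\|B\|_p^p$.
\end{proof}

\section{Boundary data}
Let $M\neq0$ be in the Smirnov class, with outer factor $F$, zeros $\beta_k$, and $\rho=\log|M(i\cdot)|^2$.
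The canonical factorization reads
$$\log|M(z)|=\frac12\Pin\rho(z)-\sigma x-\int_\R\RE\frac{1}{z-i\lambda}\,d\nu(\lambda)-\sum_k\log\Big|\frac{z+\overline{\beta_k}}{z-\beta_k}\Big|,$$
where $\sigma\geq0$ and $\nu$ is a positive singular measure.
Let $\omega$ be the sum of $\nu$, placed on the imaginary axis, and the length measures of the segments $[-\overline{\beta_k},\beta_k]$.
We set
$$m_j=\omega\{y\in I_j\}=\nu(I_j)+2\sum_{\IM\beta_k\in I_j}\RE\beta_k .$$
If $\sigma=0$ and $\RE\beta_k\leq a$ for all $k$, then
\begin{equation}\label{potential}
\log|M(z)|=\frac12\Pin\rho(z)-\int\RE\frac1{z-\zeta}\,d\omega(\zeta),\quad z\in\rH_a .
\end{equation}
Multiplying $M$ by an outer function does not change $\sigma$ and $\omega$.

Let $\Psi(t)=e^t-1-t\geq0$.
The inner factor being fixed, we call a real function $v$ \emph{$p$-small} if
$$d_j(v)=\Big(m_j+\int_{I_j}\Psi(v(\lambda))\,d\lambda\Big)^{1/2}$$
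is a sequence in $\ell^p$.
We have $|s|\leq C(\Psi(s)+\Psi(s)^{1/2})$, so that $\int_{I_j}|v|\leq C_vd_j(v)$ for $p$-small $v$.
From $\Psi(s+t)=e^t\Psi(s)+\Psi(t)+s(e^t-1)$ we also get
\begin{equation}\label{Psi}
\Psi(s+t)\leq C_R(\Psi(s)+t^2),\quad|t|\leq R.
\end{equation}
Consequently, if $v$ is $p$-small and $(\sup_{I_j}|v-v'|)_j\in\ell^p$, then $v'$ is $p$-small.
We fix an integer $n>1/p$, with $n=1$ if $p=\ib$, and write $b_k=(-1)^k\binom nk$.
Recall that
\begin{equation}\label{difference}
\sum_{k=0}^n\frac{b_k}{z+ks}=\frac{n!\,s^n}{z(z+s)\cdots(z+ns)} .
\end{equation}

\begin{lemma}\label{log}
Let $\kappa$ be a real measure on the strip $|x|\leq a$ with $(|\kappa|\{y\in I_j\})_j\in\ell^p$.
Let $L_\kappa$ be holomorphic on $\rH_a$ with real part $\int\RE(z-\zeta)^{-1}d\kappa(\zeta)$.
Then $L_\kappa(a+1+\cdot)$ has bounded real part and belongs to $\cB_p$.
\end{lemma}

\begin{proof}
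The first assertion is clear, and it implies the second for $p=\ib$.
We have $\gamma_{L_\kappa}(z,w)=-\int(z-\zeta)^{-1}(w-\zeta)^{-1}d\kappa(\zeta)$.
Apply Lemma \ref{embedding} to the image of $|\kappa|$ under $\zeta\mapsto a-\zeta$.
It shows that on $\rH_{a+1}\times\rH_{a+1}$ this kernel is represented by a product of two $\fS_{2p}$ operators, and (H1) applies.
\end{proof}

\begin{lemma}\label{necessary}
Let $N=1+h$ with $h\in\cW_p$ and $\inf_{\rH_a}|N|>0$.
Then $\sigma=0$ for $N$, and $v=\log|N(i\cdot)|^2$ is $p$-small.
\end{lemma}

\begin{proof}
We may assume $a\geq1$.
As $\Pin v\leq\log\Pin{e^v}$ is bounded above on $\rH_a$, we get $\sigma=0$.
The function $U=2\RE h-\log|N|^2$ satisfies $|U|\leq C|h|^2$ on $\rH_a$, and by \eqref{potential}
$$U(z)=\Pin{\Psi(v)-|h(i\cdot)|^2}(z)+2\int\RE\frac1{z-\zeta}\,d\omega(\zeta).$$
The Poisson kernel decays too slowly for small $p$, so we combine several values of $U$.
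For distinct $x_0,\dots,x_n>a$, there are real $c_k$ with
$$\Pi(\zeta):=\prod_{k=0}^n\frac1{x_k^2-\zeta^2}=\sum_{k=0}^nc_k\Big(\frac1{x_k-\zeta}+\frac1{x_k+\zeta}\Big).$$
For $|\RE\zeta|\leq a$ we have $|\arg(x_k^2-\zeta^2)|\leq a/\sqrt{x_k^2-a^2}$.
Taking the $x_k$ large, we make $\RE\Pi$ strictly positive on this strip.
Since $\omega$ is invariant under $\zeta\mapsto-\overline\zeta$,
\begin{align*}
\sum_kc_kU(x_k+ij)={}&\frac1{2\pi}\int_\R\Pi(i\lambda-ij)\big(\Psi(v(\lambda))-|h(i\lambda)|^2\big)d\lambda\\
&+\int\RE\Pi(\zeta-ij)\,d\omega(\zeta).
\end{align*}
By positivity we obtain
$$d_j(v)\leq C\sum_k|h(x_k+ij)|+C\sum_l\frac{\epsilon_l(h)}{(1+|j-l|)^{n+1}},$$
which is in $\ell^p$ by Lemma \ref{W}(2).
\end{proof}

\begin{lemma}\label{sufficient}
Let $M\in\cH\setminus\{0\}$ have $\sigma=0$.
If there is $g\in\cB_p$ such that $v(\lambda)=\rho(\lambda)-2\RE g(1+i\lambda)$ is $p$-small, then $M\in\HD_p$.
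\end{lemma}

\begin{proof}
Put $d_j=d_j(v)$ and $N=Me^{-g(1+\cdot)}$.
Then $N$ is in the Smirnov class and $|N(i\cdot)|^2=e^v$, so $N\in\cW_\ib$.
Take $a>\sup_jm_j$, and let $\kappa=\frac1{2\pi}v\,d\lambda-\omega$, the first term being placed on the imaginary axis.
We have $|\kappa|\{y\in I_j\}\leq Cd_j$, and by \eqref{potential} we may write $N=e^{L_\kappa}$ on $\rH_a$.
For $p=\ib$, Lemma \ref{log} and Theorem \ref{main} finish the proof.

Let $p\neq\ib$ and $s=a+2$, and define
$$1+h(z)=N(z)\exp\sum_{k=1}^nb_kL_\kappa(z+ks).$$
By Lemma \ref{log} the exponent has the form $g_1(z+1)$ with $g_1\in\cB_p$.
Thus $h$ is in the Smirnov class, and by Theorem \ref{main} it suffices to prove $(\epsilon_j(h))\in\ell^p$.

Fix $j$ and let $J=I_{j-1}\cup I_j\cup I_{j+1}$.
Let $\kappa_J$ be the restriction of $\kappa$ to $\{y\in J\}$, and $L_J(z)=\int(z-\zeta)^{-1}d\kappa_J(\zeta)$.
The function $e^{L_J}$ continues from $\rH_a$ to the element
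$$N_J(z)=\exp\Big[\int_J\frac{v(\lambda)d\lambda/2\pi-d\nu(\lambda)}{z-i\lambda}\Big]\prod_{\IM\beta_k\in J}\frac{z-\beta_k}{z+\overline{\beta_k}}$$
of $\cH$.
Multiply the identity
$$\Pin{|N_J(i\cdot)-1|^2}(x)=\Pin{1_J(e^v-1)}(x)-2\RE(N_J(x)-1)$$
by $\pi x$ and let $x\to\infty$.
As $x(N_J(x)-1)$ tends to the total mass of $\kappa_J$, we get
\begin{equation}\label{trace}
\int_\R|N_J(i\lambda)-1|^2d\lambda=\int_J\Psi(v)\,d\lambda+2\pi\omega\{y\in J\}.
\end{equation}
On the other hand, $L_\kappa-L_J$ continues holomorphically to the strip $|y-j|<3/2$.
By \eqref{difference}, on $iI_j$ we have $1+h=N_Je^{\eta}$, where
$$\eta(z)=\sum_{k=1}^nb_kL_J(z+ks)+\int\frac{n!\,s^n\,d(\kappa-\kappa_J)(\zeta)}{\prod_{k=0}^n(z+ks-\zeta)} .$$
There $|\eta|\leq\eta_j:=C\sum_ld_l(1+|j-l|)^{-n-1}$, and $(\eta_j)\in\ell^p$.
Together with \eqref{trace}, this gives $\epsilon_j(h)\leq C(d_{j-1}+d_j+d_{j+1}+\eta_j)$.
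\end{proof}

\begin{theorem}\label{boundary}
Let $p\in(0,\infty)\cup\{\ic,\ib\}$ and $M\in\cH\setminus\{0\}$.
Then $M\in\HD_p$ if and only if $\sigma=0$, $\log F(1+\cdot)\in\cB_p$, and the function
$$v_n(\lambda)=\rho(\lambda)+\sum_{k=1}^n(-1)^k\binom nk\Pin\rho(2k+i\lambda)$$
is $p$-small.
\end{theorem}

\begin{proof}
For sufficiency, apply Lemma \ref{sufficient} to $g=-\sum_{k\geq1}b_k\log F(2k-1+\cdot)$.

Conversely, write $M\in\HD_p$ as in \eqref{factor}.
By Lemma \ref{necessary}, $\sigma=0$ and $v=\log|1+h(i\cdot)|^2$ is $p$-small.
We have $\log F=g(1+\cdot)+L_\kappa$ with $\kappa=v\,d\lambda/2\pi$, so $\log F(1+\cdot)\in\cB_p$ by Lemma \ref{log} with $a=0$.
(For $p=\ib$, adding a function with bounded real part preserves $\cB_\ib$.)
Finally,
$$v_n(\lambda)-v(\lambda)=2\RE\sum_{k=0}^nb_kg(1+2k+i\lambda)+\sum_{k=1}^nb_k\Pin v(2k+i\lambda).$$
On $I_j$ the first sum is at most a constant times the supremum of $|g^{(n)}|$ over $[1,2n+1]+iI_j$.
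These suprema are in $\ell^p$: by subharmonicity of $|g^{(n)}|^p$ for finite $p$, and because $g$ is a Bloch or little Bloch function for $p=\ib$ or $\ic$.
The second sum is the convolution of $v$ with a bounded kernel, which is $O(|\lambda|^{-n-1})$ by \eqref{difference} and $\RE(i\lambda)^{-1}=0$.
Thus $(\sup_{I_j}|v_n-v|)_j\in\ell^p$, and $v_n$ is $p$-small.
\end{proof}

For $1<p<\infty$ and $p=\ib$, the Poisson integrals can be eliminated.
Put
$$\tau_j=\log\int_{I_j}e^{\rho}d\lambda,\qquad D_j=m_j+\tau_j-\int_{I_j}\rho\,d\lambda\geq0 .$$
For every constant $t$ we have
\begin{equation}\label{split}
d_j(\rho-t)^2=D_j+\Psi(\tau_j-t).
\end{equation}

\begin{cor}\label{discrete}
Let $M\in\cH\setminus\{0\}$.
\begin{itemize}
\item[$(1)$] For $1<p<\infty$, $M\in\HD_p$ if and only if $\sigma=0$ and
$$\sum_jD_j^{p/2}+\sum_{j\neq k}\frac{|\tau_j-\tau_k|^p}{(j-k)^2}<\infty .$$
\item[$(2)$] $M\in\HD_\ib$ if and only if $\sigma=0$, $\sup_jD_j<\infty$, and
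$$\sum_{j\in J}e^{\tau_j}\sum_{j\in J}e^{-\tau_j}\leq C|J|^2$$
for all finite intervals $J\subset\Z$.
\end{itemize}
\end{cor}

\begin{proof}
Let $M\in\HD_p$ and $u=\Pin\rho(2+i\cdot)$.
By Theorem \ref{boundary} with $n=1$, $\rho-u$ is $p$-small, and $u\in\cB_p(\R)$ in case (1), while $e^u$ satisfies $(A_2)$ in case (2).
As in the last proof, the oscillations of $u$ on the intervals $I_j$ are in $\ell^p$.
If $u_j$ is the mean of $u$ on $I_j$, then \eqref{Psi} and \eqref{split} show that $(D_j^{1/2})$ and $(\tau_j-u_j)$ are in $\ell^p$.
By Jensen's inequality $(u_j)$ satisfies the condition required of $(\tau_j)$, and hence so does $(\tau_j)$.

Conversely, let $u$ be the piecewise linear function with $u(j)=\tau_j$.
Since $(\tau_{j+1}-\tau_j)\in\ell^p$, the hypothesis gives $u\in\cB_p(\R)$ in case (1), and $(A_2)$ for $e^u$ in case (2).
So $\Pin u=2\RE g$ with $g\in\cB_p$, and
$$\sup_{\lambda\in I_j}|2\RE g(1+i\lambda)-\tau_j|\leq C\sum_k\frac{|\tau_k-\tau_j|}{1+(j-k)^2}.$$
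The right-hand side is in $\ell^p$, by H\"older's inequality in case (1), and because $|\tau_k-\tau_j|\leq C\log(2+|j-k|)$ in case (2).
By \eqref{Psi} and \eqref{split}, Lemma \ref{sufficient} applies.
\end{proof}

For outer $M$, the function $\cE$ below is the entropy function studied by Bessonov and Denisov \cite{BD}.

\begin{cor}\label{line}
Let $M\in\cH\setminus\{0\}$ and $\cE=\log\Pin{|M(i\cdot)|^2}-\log|M|^2$.
Then $M\in\HD_2$ if and only if $\int_\R\cE(x+iy)dy<\infty$ for one, equivalently every, $x>0$.
\end{cor}

\begin{proof}
The inner and outer factors make non-negative contributions to $\cE$.
The integral of the former is infinite if $\sigma>0$, and is $2\pi\nu(\R)+4\pi\sum_k\min\{x,\RE\beta_k\}$ otherwise.
So it is finite exactly when $\sigma=0$ and $\sum m_j<\infty$.
The latter contribution is
$$\log\Pin{e^\rho}(z)-\Pin\rho(z)=\min_{t\in\R}\Pin{\Psi(\rho-t)}(z).$$
For $y\in I_j$ this is comparable, with constants depending only on $x$, to $\min_t\sum_k(1+(j-k)^2)^{-1}\int_{I_k}\Psi(\rho-t)d\lambda$.
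Hence the condition does not depend on $x$.
It is necessary by \eqref{norm} and Lemma \ref{reduction}, since $\cE\leq e^\cE-1$.
If it holds, then by \eqref{split} there are numbers $t_j$ with
$$\sum_{j,k}\frac{D_k+\Psi(\tau_k-t_j)}{1+(j-k)^2}<\infty .$$
The diagonal terms give $\sum D_j<\infty$ and $(\tau_j-t_j)\in\ell^2$.
By \eqref{Psi} we may then replace $t_j$ with $\tau_j$.
Symmetrizing in $j,k$ and using $\Psi(t)+\Psi(-t)\geq t^2$, we obtain the condition of Corollary \ref{discrete}(1).
\end{proof}

\begin{example}
An inner function is in $\HD_p$ if and only if $\sigma=0$ and $(m_j^{1/2})\in\ell^p$.
In particular, the classes $\HD_p$ are all distinct.

The function $M(z)=\log^\beta(1+z)$ was shown to be in $\HD_2$ for $\beta>0$ in \cite[Theorem 4.9]{I1}.
For $\beta>-1/2$, $\beta\neq0$, it is in $\HD_p$ exactly when $p>1$.
Indeed, $g=\beta\log\log(2+z)$ is in $\cB_p$ for $p>1$, and the corresponding $h(i\lambda)$ is locally square integrable and $O(1/|\lambda|)$ at infinity.
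On the other hand, by \eqref{wiener} and Theorem \ref{main}, a function in $\HD_1$ has a finite non-zero limit at $+\infty$.
\end{example}

\section{Cocycle conjugacy}
In this section $M\in\HD_2$ is \emph{real}, that is, $\overline{M(\overline z)}=M(z)$, so that $T_t$ acts on the real space $\Hi_\R$.
Let $H$ be the symmetric Fock space over $\Hi$, with vacuum $\Omega$ and Weyl operators $W(f)$.
By \cite[Theorem 2.3]{I1}, there is an $E_0$-semigroup $\alpha=\alpha^M$ on $\mathbb B(H)$ with
$$\alpha_t(W(f+if'))=W(S_tf+iT_tf'),\quad f,f'\in\Hi_\R .$$

Let $G_t^M=\ker T_t^*\subset\Hi_\R$.
We need two facts about these spaces.
First, $\alpha^{M_0}$ and $\alpha^M$ are cocycle conjugate if there are bounded invertible operators $U_t:G_t^{M_0}\to G_t^M$ with $U_t^*U_t-I\in\fS_2$ and $U_{s+t}(f+S_sf')=U_sf+S_sU_tf'$ for $f\in G_s^{M_0}$, $f'\in G_t^{M_0}$.
Indeed, this is an isomorphism of the sum systems \cite{BS} that give the two product systems \cite[Proposition 3.6]{IS}.
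Second, $\mathcal LG_t^M$ is the closure in $H^2$ of the functions $M\Lt f$, where $f$ is a real step function on $(0,t)$.
This is the totality theorem for additive cocycles in \cite[Section 3.2]{I2}, the cocycle $c(p)_t$ there having Laplace transform $M(z)(1-e^{-tz})/z$.

\begin{prop}\label{offwhite}
Let $M=M_0(1+h)$, where $M_0=e^{g(1+\cdot)}$ and $h$ are real, $g\in\cB_2$ and $h\in H^2$.
Then $\alpha^M$ and $\alpha^{M_0}$ are cocycle conjugate.
Consequently, for every real $M\in\HD_2$, $\alpha^M$ is cocycle conjugate to the $E_0$-semigroup of an off white noise.
\end{prop}

\begin{proof}
Let $K_t$ correspond to $M_0$.
Since $r_{M_0}\in\cK_2(-1,-1)$, the operator $K_t^*$ maps $\Hi$ boundedly into $L^2((0,\infty),e^{2x}dx)$.
Every $f\in G_t^{M_0}$ equals $1_{(0,t)}f-S_tK_t^*f$, so $\mathcal L$ maps $G_t^{M_0}$ boundedly into $H^2(\rH_{-1})$.
By Lemma \ref{W}(1), multiplication by $1+h$ on $\mathcal LG_t^{M_0}$ is the sum of the inclusion into $H^2$ and a Hilbert-Schmidt operator.
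Being injective, it is bounded below, and by the second fact its range is $\mathcal LG_t^M$.
It commutes with the shift, and the first fact applies.

For the last assertion, use \eqref{choice}.
Then $M_0=M(s+\cdot)$ is real and outer, and $\log|M_0(i\cdot)|\in\cB_2(\R)$.
For such a function, $\alpha^{M_0}$ is conjugate to Tsirelson's $E_0$-semigroup with spectral density $|M_0(i\cdot)|^2$ \cite[Theorem 6.9]{I1}.
\end{proof}

We turn to the function $\theta(t)=\|K_t\|_2^2=\|1_{(0,t)}K\|_2^2$, which is increasing and tends to $0$ with $t$.
By \eqref{pieces}, $\theta(nt)\leq Cn\theta(t)$ for $nt\leq2$.
Hence $\theta(s)/s\leq2C\theta(t)/t$ for $t\leq s\leq1$, and as $t\to0$,
\begin{equation}\label{dichotomy}
\text{either}\quad\theta(t)=O(t)\quad\text{or}\quad\theta(t)/t\to\infty .
\end{equation}

We measure $\theta$ by exchanging two copies of the system over a random union of short intervals.
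Such exchanges are familiar from Tsirelson's work on sensitivity of noises \cite{T3}.
Let $\Sigma$ be the flip of $H\otimes H$, $\Sigma_t=(\alpha_t\otimes\alpha_t)(\Sigma)$ and $\tilde\Omega=\Omega\otimes\Omega$.
For $t>0$, a positive integer $n$ and $E\subset\{1,\dots,n\}$, put
$$\pi_E=\prod_{k\in E}\Sigma_{(k-1)t}\Sigma_{kt},\qquad\Lambda(n,t)=2^{-n}\sum_E|\inpr{\pi_E\tilde\Omega}{\tilde\Omega}|,$$
the product being taken in increasing order.

\begin{lemma}\label{flip}
The unitary $\pi_E$ commutes with the range of $\alpha_{nt}\otimes\alpha_{nt}$.
If $\lambda=n\theta(t)\leq1/4$, then $\Lambda(n,t)=1-\lambda/4+O(\lambda^{3/2})$ with an absolute constant.
\end{lemma}

\begin{proof}
Say that a unitary $U$ on $H$ implements an invertible real operator $R$ if $UW(f+if')U^*=W(Rf+iR^{*-1}f')$.
When $R^*R-I\in\fS_2$, such a $U$ exists and is unique up to a phase \cite{Sh}.
Diagonalizing $|R|$ and computing the overlap of two Gaussians in each mode gives the standard formula
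$$|\inpr{U\Omega}\Omega|=\det\Big(\frac{|R|+|R|^{-1}}2\Big)^{-1/2}.$$
If $R=I-2Q$ with $Q^2=Q$ and $Q-Q^*\in\fS_2$, then $R^*R-I=(R^*-R)R$ and $(R^*R)^{-1}=RR^*$, so the formula becomes
\begin{equation}\label{overlap}
|\inpr{U\Omega}\Omega|=\det\big(I+|Q-Q^*|^2\big)^{-1/4}.
\end{equation}

Rotate the two copies of $\Hi$ by $\pi/4$.
This preserves $\tilde\Omega$ and $\alpha\otimes\alpha$, and turns $\Sigma$ into $I\otimes\Gamma$, where $\Gamma$ implements $-I$.
The unitary $\alpha_s(\Gamma)$ conjugates $W(S_sf+iT_sf')$ to its inverse.
It commutes with $W(f+if')$ for $f\in\ker T_s^*$ and $f'\in\ker S_s^*$, since these operators commute with the range of $\alpha_s$.
So it implements $I-2Q_s$, where $Q_s=S_sT_s^*$.
We have $Q_sQ_{s'}=Q_{\max\{s,s'\}}$.
Therefore $\pi_E=I\otimes U_E$, where $U_E$ implements $I-2Q_E$ with
$$Q_E=\sum_{k\in E}(Q_{(k-1)t}-Q_{kt}).$$
The first assertion follows from $Q_ES_{nt}=0$ and $Q_E^*T_{nt}=0$.

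Let $P_k$ be the orthogonal projection onto $L^2((k-1)t,kt)$ for $k\leq n$, let $P_{n+1}$ be that onto $L^2(nt,\infty)$, and let $P_E=\sum_{k\in E}P_k$.
Put
$$Z=\sum_{k=1}^nS_{kt}K_t^*S_{(k-1)t}^*,\qquad V=I-Z .$$
Since $K_t^*=K_t^*P_1$, the $k$-th summand is $ZP_k$.
So $P_lZP_k=0$ for $l\leq k$, and $\|Z\|_2^2=\lambda$.
The operator $Q_{kt}$ fixes the range of $VP_l$ for $l>k$.
It annihilates it for $l\leq k$, because $T_t^*(P_1-S_tK_t^*)=0$.
Thus $Q_E=VP_EV^{-1}=P_E+[P_E,Z]V^{-1}$, and
$$\big\|Q_E-Q_E^*-[P_E,Z+Z^*]\big\|_2=O(\lambda).$$
Now \eqref{overlap} gives
$$|\inpr{\pi_E\tilde\Omega}{\tilde\Omega}|=1-\tfrac14\|[P_E,Z+Z^*]\|_2^2+O(\lambda^{3/2}).$$
Each off-diagonal block of $Z+Z^*$ appears in the commutator for exactly half of the sets $E$, and $\|Z+Z^*\|_2^2=2\lambda$.
Averaging over $E$ completes the proof.
\end{proof}

\begin{theorem}\label{invariant}
Let $M_1,M_2\in\HD_2$ be real, and let $\theta_k(t)=\|e^{tA_{M_k}}-S_t\|_2^2$.
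If $\alpha^{M_1}$ and $\alpha^{M_2}$ are cocycle conjugate, then either both $\theta_1$ and $\theta_2$ are $O(t)$ as $t\to0$, or
$$\lim_{t\to0}\frac{\theta_1(t)}{\theta_2(t)}=1 .$$
\end{theorem}

\begin{proof}
We mark the objects belonging to $M_k$ with the index $k$.
There are unitaries $U$ and $u_t$ such that $u_{s+t}=u_s\alpha^1_s(u_t)$ and $\alpha_t^2=\Ad(Uu_t)\circ\alpha_t^1\circ\Ad U^*$.
Since $\Sigma$ commutes with every $X\otimes X$, the operator $\Sigma_s^1$ commutes with $\alpha_s^1(u_{1-s})\otimes\alpha_s^1(u_{1-s})$, and
$$\Sigma_s^2=\Ad(Uu_s\otimes Uu_s)(\Sigma_s^1)=\Ad(Uu_1\otimes Uu_1)(\Sigma_s^1),\quad0\leq s\leq1 .$$
So with $Y=(Uu_1\otimes Uu_1)^*$ we have $\pi_E^2=Y^*\pi_E^1Y$ whenever $nt\leq1$.
The unitaries $Y_s=(\alpha_s^1\otimes\alpha_s^1)(Y)$ converge strongly to $Y$ as $s\to0$, and $Y_{nt}$ commutes with $\pi_E^1$.
Hence
\begin{equation}\label{compare}
|\Lambda_1(n,t)-\Lambda_2(n,t)|\leq2\|(Y_{nt}-Y)\tilde\Omega\|\to0,\quad(nt\to0).
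\end{equation}

Suppose that $\theta=\max\{\theta_1,\theta_2\}$ is not $O(t)$.
Then $\theta(t)/t\to\infty$ by \eqref{dichotomy}.
Fix $0<\lambda\leq1/4$, and let $n$ be the integer part of $\lambda/\theta(t)$.
As $t\to0$, we have $nt\to0$ and $n\theta(t)\to\lambda$.
Lemma \ref{flip} and \eqref{compare} yield
$$\limsup_{t\to0}\frac{|\theta_1(t)-\theta_2(t)|}{\theta(t)}\leq C\lambda^{1/2}.$$
Since $\lambda$ is arbitrary, the theorem follows.
\end{proof}

Recall that $\alpha^M$ is either of type I or of type III \cite{IS},\cite{I2}.
The following was known for the class of \cite[Section 5]{I1}; see \cite{IS} and \cite[Remark 5.8]{I1}.

\begin{cor}\label{type}
For real $M\in\HD_2$, the following are equivalent:
\begin{itemize}
\item[$(1)$] $\alpha^M$ is of type I.
\item[$(2)$] $\theta(t)=O(t)$ as $t\to0$.
\item[$(3)$] $M=c(1+h)$ with a constant $c\neq0$ and $h\in H^2$.
\end{itemize}
\end{cor}

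\begin{proof}
Assume (1).
Then $\alpha^M$ is cocycle conjugate to a CCR flow of some rank \cite{Arv}.
Lemma \ref{flip} and the proof of Theorem \ref{invariant} do not use the multiplicity of the shift, and the function $\theta$ of a CCR flow vanishes.
This gives (2).

Assume (2).
Then $\theta(t)\leq Cte^{2at}$ for all $t$ and some $a$.
Since $(f,\xi_x)=\Lt{Kf}(x)$, the Cauchy-Schwarz inequality gives
$$\|\xi_x\|^2\leq\frac1x\int_0^\infty e^{-xt}d\theta(t)=O(x^{-2}),\quad(x\to\infty).$$
So $x\xi_x$ converges weakly to some $\varphi\in\Hi$ along a sequence $x_k\to\infty$.
By \eqref{resolvent}, $M(w)/M(x_k)\to1-\Lt\varphi(w)$ for all $w\in\rH$.
The limit is not identically zero, and (3) follows.

Finally, (3) implies (1) by Proposition \ref{offwhite} with $M_0=c$.
\end{proof}

\begin{example}
Let $M=1-\Lt\varphi$, where $\varphi(t)=ct^{\beta-1}e^{-t}$ with $c>0$ and $0<\beta\leq1/2$.
By \cite[Corollary 5.10]{I1}, $\theta(t)\sim c^2t^{2\beta}/(2\beta(1-2\beta))$ for $\beta<1/2$, and $\theta(t)\sim c^2t\log(1/t)$ for $\beta=1/2$.
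Theorem \ref{invariant} shows that the cocycle conjugacy class of $\alpha^M$ determines both the exponent $\beta$ and the coefficient $c$.
\end{example}

\end{document}
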